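# The automorphism groups of branchwise-real trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** A branchwise-real tree is a tree order with meets whose branches are isomorphic to real intervals. Adam-Day asked which groups are the automorphism groups of such trees, in particular when all points have the same degree $\kappa$. I show that such a group either contains a free group of rank $\mathfrak c$, or is built in finitely many steps from subgroups of $\mathbb R$ and finite symmetric groups, using direct and wreath products. This alternative holds for arbitrary tree orders. For every $\kappa\geq2$, I list exactly which groups of the second kind occur in degree $\kappa$, and in particular all those of size less than $\mathfrak c$. For infinite $\kappa$, I also characterise the whole class. Groups are realised by an explicit method which encodes a colouring in the choice of which branches have limits. Two further questions of Adam-Day, on embeddings and ranks, are also addressed.

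## 1 Introduction

This article is about which groups can be the full automorphism group of a branchwise-real tree. These trees were introduced by Favre and Jonsson [FJ04] and studied by Adam-Day [Ada22a, Ada22b] (definitions are in Section 2). The basic example is an $\mathbb R$-tree with a base point, in which $x\leq y$ when $x$ lies on the arc from the base point to $y$. The isometries fixing the base point are the order-automorphisms which preserve distance from it.

A tree is *uniformly $\kappa$-branching* if all its points have degree $\kappa$. The obvious examples have very large automorphism groups, but Adam-Day [Ada22b] showed that for $2\leq\kappa\leq\mathfrak c^+$ the group can be trivial. He noted that a few other groups, such as $\mathbb Z$ and $\operatorname{Sym}(\kappa)$, are automorphism groups of branchwise-real trees. He then asked for the class of all such groups, with or without uniform branching.

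The corresponding problem has been studied at two extremes. At one, automorphisms can only permute branches. Jordan [Jor69] showed that the automorphism groups of finite trees are generated from the trivial group by direct products and wreath products with symmetric groups. Camerlo, Marcone and Motto Ros [CMM25] recently described the isometry groups of Polish ultrametric spaces by generalised wreath products. At the other extreme are linear orders, where automorphisms can only slide points along. Chang and Ehrenfeucht [CE62] found their abelian automorphism groups, and McPhee, Mitchell and Quick [MMQ16] found the countable automorphism groups of countable linear orders. Holland [Hol85] proved that the automorphism group of a linear order is either solvable or contains a free group of rank $\mathfrak c$. In a branchwise-real tree both kinds of motion occur together.

I prove three results about this problem.

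First, the automorphism group of *any* coloured tree order either contains a free group of rank $\mathfrak c$, or belongs to an explicit class of finitely iterated wreath products (Theorem 5). This extends Holland's alternative from chains to trees.

Second, for every cardinal $\kappa\geq2$, I determine exactly which groups of the second kind are automorphism groups of uniformly $\kappa$-branching branchwise-real trees (Theorem 20). Among groups of size less than $\mathfrak c$, one gets precisely those generated from torsion-free abelian groups by finite direct products and wreath products with $\operatorname{Sym}(j)$ for finite $j\leq\kappa$. So $\mathbb Q$ occurs, while $\mathbb Z/3$ and the free group of rank two do not.

Third, for infinite $\kappa$ the whole class is characterised (Theorem 22). Uniform branching imposes no restriction beyond the bound on the degree. The groups of the continuously gradable trees are exactly the orbit-closed subgroups of a single group, the automorphism group of the universal tree $U_\kappa$.

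Section 7 turns to two other questions from [Ada22b]. I show that continuous embeddability between uniformly $\kappa$-branching trees contains a copy of $(\mathcal P(\mathfrak c),\subseteq)$, and I determine the possible least suprema of rank functions.

The analysis of groups uses standard tools from ordered permutation groups [Gla81], and towers similar to those of Bleak [Ble08]. The main point is that, in the absence of free subgroups, two lines along which automorphisms slide cannot run together and then diverge. For the constructions I attach rigid pieces to a tree in order to record a colouring, in the manner of de Groot [dGr59]. The pieces are grown in stages and tested by following a branch which turns infinitely often, as in [Ada22b]. In place of the generic colourings used there, I use an explicit rule, which rests on the fact that an uncountable set cannot be injected into a countable one.

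## 2 Background

I mostly follow the terminology of [Ada22b], and work in ZFC. In a partial order, put ${\downarrow}x=\{y\mid y\leq x\}$ and ${\uparrow}x=\{y\mid y\geq x\}$. A *branch* is a maximal chain. I write $gx$ for $g(x)$.

**Definition 1.** A *forest order* is a partial order in which each ${\downarrow}x$ is a chain. A *tree order* is a forest order with a least element, its *root*. A tree order is *complete* if every non-empty subset has an infimum. It is a *branchwise-real tree* if any two points have a meet $x\wedge y$ and every branch is isomorphic to a real interval.

Branchwise-real trees are complete. In a complete tree order, every chain with an upper bound has a supremum. The *components above $x$* are the classes of ${\uparrow}x\setminus\{x\}$ under the equivalence relation $y\wedge z>x$. Their number is the *degree* of $x$. The degree of a tree is the supremum of the degrees of its points.

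A *colouring* of $T$ is any function $\chi$ with domain $T$, and $\operatorname{Aut}(T,\chi)$ is the group of order-automorphisms preserving it. A *continuous embedding* is an order-embedding $f$ which maps each interval $[x,y]$ onto $[fx,fy]$.

A branchwise-real tree admits a strictly increasing map to $\mathbb R$ if and only if it admits a *continuous grading*, that is, such a map $\ell$ sending each $[x,y]$ onto $[\ell x,\ell y]$ [Ada22a]. I call these trees *gradable*. A *shoot* is a partial order which becomes a branchwise-real tree with root of degree one when a least element is added. To *attach* a shoot at a point $x$ is to add it as a new component above $x$. Attaching shoots to a branchwise-real tree gives a branchwise-real tree, which is gradable if all the ingredients are.

Trees can be grown in stages, as in [Ada22b, Section 3]. At a successor stage we attach *spines*, copies of $(0,\infty)$, at points added at the previous stage. No point is ever placed above a whole spine. At a limit stage there are *new branches*, containing points from unboundedly many earlier stages. We may *extend* any of these by putting a *limit point* on top. After countably many stages the result is a gradable branchwise-real tree. Every component above a point begins with a segment of a unique spine. For infinite $\kappa$, read $\kappa-1$ as $\kappa$.

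**Lemma 2.** *Let $\kappa\geq 2$. A branchwise-real tree of degree at most $\kappa$ has at most $\kappa^{\aleph_0}$ points.*

*Proof.* Number the components above each point by ordinals below $\kappa$, and fix a maximal chain $B_C$ in each component $C$. Given $y$, let $x_0$ be the root. If $x_\xi<y$, let $C$ be the component above $x_\xi$ containing $y$, and let $x_{\xi+1}$ be the greatest point of $B_C\cap{\downarrow}y$. Take suprema at limits. This sequence increases strictly in the real interval ${\downarrow}y$, so it reaches $y$ at a countable stage. Each successor step involves at most $\kappa\cdot\mathfrak c$ possibilities, and the sequence of steps determines $y$. ∎

All direct and wreath products are unrestricted. The wreath product $H\operatorname{Wr}\operatorname{Sym}(\mu)$ is $H^\mu\rtimes\operatorname{Sym}(\mu)$. For a torsion-free abelian group $A$, the wreath product $H\operatorname{Wr}A$ is $H^A\rtimes A$, with $A$ acting by translation.

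**Definition 3.** Let $\kappa\geq2$ be a cardinal and $m\geq2$ an integer. The class $\mathcal W_\kappa(0,m)$ consists of the trivial group. The class $\mathcal W_\kappa(n+1,m)$ consists of the direct products of at most $\kappa^{\aleph_0}$ groups $H\operatorname{Wr}Q$, where $H\in\mathcal W_\kappa(n,m)$ and $Q$ is either

- $\operatorname{Sym}(j)$ with $1\leq j\leq m$, or
- a torsion-free abelian group of size at most $\mathfrak c$.

Let $\mathcal W_\kappa$ be the union of these classes over all $n$ and all finite $m\leq\kappa$. Let $\mathcal W$ be the union of all the $\mathcal W_\kappa$.

**Remark 4.** The classes $\mathcal W_\kappa(n,m)$ increase with $n$ and $m$, and each is closed under products of at most $\kappa^{\aleph_0}$ factors. A member has a subnormal series of length $n$ whose factors are products of abelian groups and symmetric groups of degree at most $m$. Each such factor is the product of an abelian group and a locally finite group, and satisfies $[x,y]^{m!}=1$. So every group in $\mathcal W$ is elementary amenable, satisfies a non-trivial law, and has no non-abelian free subgroup.

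I use two classical facts. Every Archimedean linearly ordered group embeds in $(\mathbb R,+)$ (Hölder's theorem; see [Gla81]). Free groups are residually finite $2$-groups (see [Rob96]).

## 3 Towers and free subgroups

This section and the next prove the following theorem. By Remark 4, its two cases are mutually exclusive.

**Theorem 5.** *Let $P$ be a forest order with a colouring $\chi$. Then $\operatorname{Aut}(P,\chi)$ either contains a free group of rank $\mathfrak c$ or belongs to $\mathcal W$. If $P$ is a branchwise-real tree of degree at most $\kappa$, where $\kappa\geq2$, then in the second case the group belongs to $\mathcal W_\kappa$.*

It suffices to treat complete tree orders. Indeed, the downwards-closed chains of $P$, including the empty one, form a complete tree order under inclusion. Give ${\downarrow}p$ the colour $\chi(p)$, and give all other chains one new colour. Each chain is the union of the sets ${\downarrow}p$ it contains, so the automorphism group is unchanged.

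Until the end of Section 4, let $T$ be a complete tree order and $G=\operatorname{Aut}(T,\chi)$. The *support* $\operatorname{supp}g$ is the set of points moved by $g$. For $V\subseteq T$, put
$$G_V=\{g\in G\mid \operatorname{supp}g\subseteq V\}.$$
This is again the group of a colouring of $T$: give the points outside $V$ distinct new colours.

If $x<gx$, the *axis* of $g$ (and of $g^{-1}$) through $x$ is
$$L=\bigcup_{k\in\mathbb Z}[g^kx,g^{k+1}x].$$
It is a convex chain with no least or greatest point, and $g$ moves all its points upwards. Two axes of the same element are equal or disjoint. The *foot* $a=\inf L$ is fixed by $g$, and $(a,y]\subseteq L$ for all $y\in L$. An *axis* means an axis of some element of $G$.

The *sleeve* $\Omega_L$ is the set of points which are $\geq$ some but not all points of $L$. For $y\in\Omega_L$ there is a greatest point $\pi(y)$ of $L\cap{\downarrow}y$, namely $y\wedge z$ for any $z\in L$ with $z\not\leq y$. The fibre $\pi^{-1}(x)$ consists of $x$ and the components above $x$ which miss $L$. If $M\subseteq L$ is another axis, then $\Omega_M=\pi^{-1}(M)$. Every automorphism preserving $L$ commutes with $\pi$. In particular, if $L$ is an axis of $g$ and $y\in\Omega_L\setminus L$, then $y$ and $gy$ are incomparable.

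**Lemma 6 (Patching Lemma).** *Each of the following permutations belongs to $G$. In each case, points not mentioned are fixed.*

1. *The permutation agreeing with $g_i$ on $\operatorname{supp}g_i$, where the $g_i\in G$ have pairwise disjoint supports.*
2. *Any permutation which permutes the components above $x$, and agrees on each with an element of $G$ fixing $x$.*
3. *The permutation agreeing with $f$ on $\pi^{-1}(J)$, where $f\in G$ preserves an axis $L$ and a convex set $J\subseteq L$.*

*Proof.* In (1), the permutation agrees on each finite set with a finite product of the $g_i$. In (2), different components are incomparable, and a point outside ${\uparrow}x\setminus\{x\}$ has the same order relation to every point inside it.

For (3), take $y\in\pi^{-1}(J)$ and $z\notin\pi^{-1}(J)$. Then $z<y$ if and only if $z$ is below all of $J$. Also, $z>y$ if and only if $y\in J$ and $z$ is above all of $J$. Neither condition changes when $y$ is replaced by $fy$. ∎

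By (1), $\prod_iG_{V_i}\leq G$ whenever the $V_i$ are pairwise disjoint. By (3), each axis $L$ has a *bump*: an element with support exactly $\Omega_L$, which has $L$ as an axis and moves it upwards.

**Definition 7.** A *fan* with *foot* $a$ is the union of an orbit, of size at least two, of the stabiliser of $a$ acting on the components above $a$. Its *parts* are these components. The *parts* of a sleeve $\Omega_L$ are the sets $\pi^{-1}([u,v])$ for $u\leq v$ in $L$, and its foot is that of $L$. A *region* is a fan or a sleeve.

**Definition 8.** A *piece* is either a component above a point, or a set ${\uparrow}u\setminus D$, where $D$ is a component above some $v\geq u$. An element $g$ *displaces* $W$ if either $g^2=1$ and $gW\cap W=\varnothing$, or the sets $g^kW$ for $k\in\mathbb Z$ are pairwise disjoint.

A *tower* is a sequence $\langle W_1,g_1\rangle,\dots,\langle W_n,g_n\rangle$ in which $g_i$ displaces the piece $W_i$, and $\operatorname{supp}g_{i+1}\subseteq W_i$. The *height* $h(V)\leq\infty$ is the supremum of the lengths of towers with all $g_i\in G_V$. The height of $G$ is $h(T)$.

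Height is monotone and $G$-invariant. If an element of $G_V$ displaces a piece $W$, then $h(V)\geq h(W)+1$. Every part $W$ of a region $\Omega$ is a piece displaced by an element of $G_\Omega$. For a fan, use Lemma 6(2) to swap two components. For a sleeve, use a large power of a bump. Hence
$$h(\Omega)\geq h(W)+1\quad\text{for every part }W\text{ of }\Omega.\tag{H}$$

**Lemma 9.** *If $f\in G$ moves $x$, then $x$ and $fx$ lie in a common region. If they are incomparable, then $x$ lies in a component which is displaced by an element of $G_{\operatorname{supp}f}$.*

*Proof.* If $x$ and $fx$ are comparable, they lie on an axis. Otherwise put $b=x\wedge fx$. Both $b$ and $fb$ are below $fx$, so they are comparable.

If $fb=b$, then $x$ and $fx$ lie in different components $C$ and $fC$ above $b$, and so in a fan. The involution acting as $f$ on $C$ and as $f^{-1}$ on $fC$ displaces $C$. Its support is contained in that of $f$.

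If $fb\neq b$, then $b$ lies on an axis $L$ of $f$. Were $x$ above all of $L$, so would be $fx$, and hence also $b$. Therefore $x,fx\in\Omega_L\setminus L$. The component above $\pi(x)$ containing $x$ lies in one fibre of $\pi$, so $f$ displaces it. ∎

Let $\Gamma_0$ be trivial and $\Gamma_{n+1}=\Gamma_n\operatorname{Wr}\operatorname{Sym}(2)$. This is a Sylow $2$-subgroup of $\operatorname{Sym}(2^{n+1})$, so every finite $2$-group embeds in $\Gamma_n$ for all large $n$. The free group on $2^\omega$ embeds in the product of the free groups on the finite sets $2^k$, by truncating the generators. Each of these embeds in a countable product of finite $2$-groups. Hence $\prod_n\Gamma_n$ contains a free group of rank $\mathfrak c$.

**Lemma 10.** *If $G$ has infinite height, it contains a free group of rank $\mathfrak c$.*

*Proof.* First, if $h(V)\geq n$, then some subgroup of $G_V$ maps onto $\Gamma_n$. For the inductive step, let $g\in G_V$ displace a piece $W$ with $h(W)\geq n$, and let $E\leq G_W$ map onto $\Gamma_n$. If $g$ is an involution, then $\langle E,g\rangle\cong E\operatorname{Wr}\operatorname{Sym}(2)$. Otherwise, Lemma 6(1) gives a copy of $E\operatorname{Wr}\mathbb Z$ in $G_V$. Its subgroup generated by $\mathbb Z$ and the $2$-periodic functions maps onto $E\operatorname{Wr}\operatorname{Sym}(2)$. In both cases we can map further onto $\Gamma_{n+1}$.

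Next, define the *boundary* of a component above $x$ to be $\{x\}$, and that of a piece ${\uparrow}u\setminus D$, with $D$ a component above $v$, to be $\{u,v\}$. Pieces are convex and closed under meets. So if a piece $W'$ meets a component above $x$ and omits $x$, it lies inside that component: for $y,z\in W'$ with $y>x$, the inequality $y\wedge z\leq x$ would put $x$ in $W'$. Applying this at $u$ and at $v$, we see that any piece which meets a piece $W$ and misses its boundary is contained in $W$.

I claim that if $h(V)=\infty$, then for each $n$ there is a piece $W\subseteq V$ with $h(W)\geq n$ and $h(V\setminus W)=\infty$. Take any piece $W$ with $h(W)\geq n$ which is displaced by some $g\in G_V$. If $h(W)=\infty$, we are done, since $gW\subseteq V\setminus W$. Otherwise let $q>h(W)$ be finite. A tower of length $q+2$ in $G_V$ gives four disjoint pieces
$$W_2,\quad g_2W_2,\quad g_1W_2,\quad g_1g_2W_2$$
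inside $V$, each of height at least $q$. One of them misses the boundary of $W$. Its height is too large for it to lie inside $W$, so it is disjoint from $W$. As $q$ was arbitrary, the claim follows.

Iterating the claim, we get disjoint pieces $V_n$ with $h(V_n)\geq n$. A subgroup of $\prod_nG_{V_n}\leq G$ maps onto $\prod_n\Gamma_n$, and free subgroups lift along surjections. ∎

## 4 How to take apart a group of finite height

In Lemmas 11–15, assume that $G$ has finite height. Say that an axis $M$ is *bounded in* an axis $L$ if $M\subseteq[u,v]$ for some $u,v\in L$. Then $\Omega_M$ lies in a part of $\Omega_L$, so $h(\Omega_M)<h(\Omega_L)$ by (H).

**Lemma 11.** *If two distinct axes meet and their union is a chain, then one is bounded in the other.*

*Proof.* Take a branch $\Lambda$ containing both, and add a greatest element to it to get a complete chain. Each axis in $\Lambda$ is an open interval of this chain. Its bump preserves $\Lambda$ and fixes the points of $\Lambda$ outside the axis. Call a pair $\langle L,M\rangle$ of axes in $\Lambda$ *linked* if exactly one endpoint of $M$ lies in $L$. If the lemma fails, there is a linked pair.

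I first show:

$(*)$ If $(a,b)$ and $(a',b')$ are axes with $a<a'<b\leq b'$, then $(a',e)$ is an axis for some $e<b$.

Let $g$ and $g'$ be their bumps. Then $g''=gg'g^{-1}$ is a bump of $(ga',b')$. Put $x=g^2a'\in(ga',b)$. Choose $k$ with $(g'')^kx>g'x$, and put $w=(g'')^{-k}g'$, so that $wx<x$. On $(a',(g')^{-1}ga']$, the element $w$ agrees with $g'$. Hence $w$ has an axis with foot $a'$ which it moves upwards. This axis omits $x$, so its upper endpoint $e$ satisfies $e\leq x<b$. This proves $(*)$. The argument uses only the action on $\Lambda$, so $(*)$ also holds with the order reversed.

Now choose a linked pair $\langle L,M\rangle$ with $h(\Omega_L)$ least. By symmetry, suppose that $L=(a,b)$ and $M=(a',b')$ are as in $(*)$. We obtain an axis $M_1=(a',e)$ bounded in $L$. The reversed form of $(*)$, applied to $M$ and $M_1$, gives an axis $M_2=(e',e)$ with $e'>a'$. Then $\langle M_1,M_2\rangle$ is linked and $h(\Omega_{M_1})<h(\Omega_L)$, a contradiction. ∎

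**Lemma 12.** *Suppose that $f\in G$ fixes a point $p$ of an axis $L$. Then every point of $L$ moved by $f$ lies on an axis of $f$ bounded in $L$. Consequently $f$ preserves $L$, and its fixed points are coinitial in $L$.*

*Proof.* I claim that each $q\in L$ is comparable with $fq$. This is clear if $q\leq p$. Suppose it fails for some $q>p$. By Lemma 6(2), we may assume for this purpose that $f$ is supported in ${\uparrow}p$. By Lemma 9, $q$ lies in a component $W$ displaced by some $s\in G_{{\uparrow}p}$. Take a power $g$ of a bump of $L$ with $gp\geq q$. Then $gsg^{-1}$ is supported in ${\uparrow}gp\subseteq W$. So the pairs $\langle g^kW,g^ksg^{-k}\rangle$, for $k\geq0$, form towers of every length. This contradiction proves the claim.

Thus any $q\in L$ moved by $f$ lies on an axis $M$ of $f$. If $L\cup M$ were not a chain, some $z\in L$ above $q$ would lie in $\Omega_M\setminus M$. It would then be incomparable with $fz$, contrary to the claim. Since $p\in L\setminus M$, Lemma 11 shows that $M$ is bounded in $L$. The endpoints of such an $M$ are fixed points of $f$ in $L$, and the last sentence follows. ∎

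By Lemma 11 and the finiteness of the height, each axis bounded in $L$ lies in a unique maximal such axis, and the maximal ones are disjoint. Together with the singletons of the remaining points, they partition $L$. Call the members of this partition the *cells* of $L$.

**Lemma 13.** *Let $L$ be an axis with foot $a$, and let $D$ be the component above $a$ containing $L$. Let $K$ be the stabiliser of $D$ in $G$, and let $N$ be the set of elements of $G$ fixing some point of $L$.*

1. *$N$ is a normal subgroup of $K$, and $K/N$ embeds in $\mathbb R$.*
2. *$K$ preserves $L$, and $L$ is the only axis in $D$ with foot $a$.*
3. *$N$ preserves every cell, and $K/N$ acts freely on the set of cells.*

*Proof.* By Lemma 12, elements of $N$ preserve every cell. Conversely, an element preserving some cell fixes its infimum, which is a point of $L$. So $N$ is a subgroup of $K$, and (3) will follow from (1) and (2).

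Each $f\in K$ fixes $a$ and maps an initial segment of $L$ onto an initial segment of $L$. Indeed, for $y\in L$ the interval $(a,y\wedge f^{-1}y]$ is non-empty and is mapped into $L$. Elements of $N$ have coinitially many fixed points in $L$, so $N$ is normal in $K$.

If $f\in K\setminus N$, then any sufficiently low point of $L$ lies on an axis of $f$. The foot of this axis is fixed by $f$, so it is not in $L$ and must be $a$. Hence $f$ moves all sufficiently low points of $L$ in the same direction. Call $f$ *positive* if this direction is upwards.

Positive elements are closed under products and under conjugation in $K$. If $f$ is positive and $n\in N$, then $fn$ is positive, as one sees by evaluating it at low fixed points of $n$. So $K/N$ is a linearly ordered group.

This order is Archimedean. Given positive $f$ and $f'$, choose $x\in L$ so low that $x$ and $f'x$ both lie on the axis of $f$ with foot $a$ in $D$. Then $f^kx>f'x$ for some $k$, so $w=(f')^{-1}f^k$ moves $x$ upwards. Either $w\in N$, or the axis of $w$ through $x$ has foot $a$ and $w$ is positive. Thus $f'N\leq f^kN$. Hölder's theorem now gives (1).

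For (2), note that an element which preserves $L$ and fixes none of its points has $L$ as an axis. Let $g$ be a bump of $L$, and take $f\in K$. Since $K/N$ is abelian, $fgf^{-1}\in gN$. This element therefore preserves $L$ and is not in $N$, so it has $L$ as an axis. It also has $fL$ as an axis, and $fL$ meets $L$. Hence $fL=L$.

Finally, let $M\subseteq D$ be an axis with foot $a$. Its bump lies in $K$ and moves all sufficiently low points of $L$, so it is not in $N$. It therefore has $L$ as an axis, and $M=L$. ∎

**Lemma 14.** *If two distinct regions meet, then one is contained in a part of the other.*

*Proof.* Let $y\in\Omega\cap\Omega'$. The feet $a$ and $a'$ of these regions lie strictly below $y$, so we may assume that $a\leq a'$. If $a=a'$ and one of the regions is a fan, let it be $\Omega$.

Suppose that $\Omega$ is a fan. If $a<a'$, or if $\Omega'$ is a sleeve, then $\Omega'$ lies in the component above $a$ containing $y$. This is a part of $\Omega$. Otherwise both are fans with foot $a$, and so are equal.

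Suppose that $\Omega=\Omega_L$. If $a=a'$, then $\Omega'$ is a sleeve, and it equals $\Omega$ by Lemma 13(2). So assume $a<a'<y$, whence $a'\in\Omega_L$. If $a'\notin L$, then $\Omega'$ lies in a fibre of $\pi$.

If $a'\in L$, let $C$ be the component above $a'$ which meets $L$. By Lemma 12, the stabiliser of $a'$ preserves $C$, so $C$ is not part of a fan. Thus either $\Omega'\subseteq\pi^{-1}(a')$, or $\Omega'=\Omega_M$ for an axis $M\subseteq C$ with foot $a'$. In the latter case $M$ meets $L$ and its bump fixes $a'$. So $M$ is bounded in $L$, by Lemma 12. ∎

**Lemma 15.**

1. *$G=\prod_\Omega G_\Omega$, where $\Omega$ ranges over the maximal regions.*
2. *If $\Omega$ is a fan with $\mu$ parts, and $C$ is one of them, then $G_\Omega\cong G_C\operatorname{Wr}\operatorname{Sym}(\mu)$.*
3. *If $\Omega$ is a sleeve, then $G_\Omega\cong H\operatorname{Wr}A$ for some $A\leq\mathbb R$. Here $H$ is a product of groups $G_V$, over disjoint sets $V$ each contained in a part of $\Omega$.*

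*Proof.* (1) By Lemma 14 and (H), every region lies in a maximal one, and the maximal regions are disjoint. By Lemma 9, each maximal region is $G$-invariant, and points in no region are fixed by $G$.

An element preserving a fan fixes its foot. An element preserving a sleeve $\Omega_L$ fixes its foot and the component containing $L$, so it preserves $L$ by Lemma 13(2). By Lemma 6, the restriction of any element of $G$ to a maximal region therefore extends by the identity to an element of $G$. Lemma 6(1) now gives the product decomposition.

(2) List the parts as $C_i$ for $i<\mu$, and choose $t_i\in G$ fixing the foot with $t_iC=C_i$. For $\sigma\in\operatorname{Sym}(\mu)$, let $s_\sigma$ agree with $t_{\sigma(i)}t_i^{-1}$ on each $C_i$ and fix all other points. By Lemma 6(2), $s_\sigma\in G_\Omega$. The map $\sigma\mapsto s_\sigma$ is a homomorphism which splits the action on the parts. The kernel of that action is $\prod_it_iG_Ct_i^{-1}$, and $s_\sigma$ permutes its coordinates according to $\sigma$.

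(3) Let $\Omega=\Omega_L$, and let $N$ be as in Lemma 13. Put $N_0=N\cap G_\Omega$ and $A=G_\Omega/N_0$. Then $A$ embeds in $\mathbb R$ and acts freely on the cells. By Lemma 6, $N_0$ is the product of the groups $G_{\pi^{-1}(J)}$ over all cells $J$.

Choose one cell from each $A$-orbit. Let $Y$ be the union of the sets $\pi^{-1}(J)$ over the chosen cells, and let $H$ be the product of their groups. Choose a lift $t_\alpha\in G_\Omega$ of each $\alpha\in A$. The sets $t_\alpha Y$ partition $\Omega$, and $N_0=\prod_\alpha t_\alpha Ht_\alpha^{-1}$.

Let $s_\beta$ agree with $t_{\alpha+\beta}t_\alpha^{-1}$ on each $t_\alpha Y$ and fix all other points. On each set $\pi^{-1}(J)$, the permutation $t_\beta^{-1}s_\beta$ agrees with an element of $N_0$. It therefore belongs to $N_0$, so $s_\beta\in G_\Omega$ is a lift of $\beta$. As before, $\beta\mapsto s_\beta$ is a splitting which permutes the coordinates of $N_0$ by translation. ∎

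*Proof of Theorem 5.* Suppose that $G$ has no free subgroup of rank $\mathfrak c$. By Lemma 10, it has finite height.

There is a finite bound $m\geq2$ on the number of parts of a fan. An infinite fan would give $\operatorname{Sym}(\omega)\leq G$. If there were finite fans of unbounded sizes, we could choose a sequence of them with sizes $\mu_j\to\infty$ and all of the same height. These would be disjoint by Lemma 14 and (H), giving $\prod_j\operatorname{Sym}(\mu_j)\leq G$. In either case $G$ would contain $\prod_n\Gamma_n$, which is impossible.

Take $\kappa\geq m$ with $|T|\leq\kappa^{\aleph_0}$. For a branchwise-real tree of degree at most $\kappa$, we can choose $m\leq\kappa$ and use the given $\kappa$, by Lemma 2.

I show by induction on $n$, for all colourings of $T$ at once, that a group of height at most $n$ whose fans have at most $m$ parts lies in $\mathcal W_\kappa(n,m)$. At height $0$ there are no regions, by (H), so the group is trivial by Lemma 9. For the inductive step, apply Lemma 15. By (H), the groups $G_C$ and $G_V$ appearing there have smaller height. Their fans have at most $m$ parts, since they are subgroups of $G$. Every product involved has at most $|T|$ factors, so Definition 3 and Remark 4 complete the induction. ∎

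## 5 How to hide a colouring in a uniformly branching tree

Fix $\kappa\geq2$. Call a point *full* if $\kappa$ is finite and the point has degree $\kappa$. A coloured branchwise-real tree or shoot of degree at most $\kappa$ is *admissible* if its full points all have the same colour, and every point is $\leq$ some point which is not full. For infinite $\kappa$ these conditions hold automatically.

**Theorem 16.** *Let $\langle T,\chi\rangle$ be an admissible coloured branchwise-real tree. There is a uniformly $\kappa$-branching branchwise-real tree $X\supseteq T$ such that every automorphism of $X$ preserves $T$, and restriction is an isomorphism $\operatorname{Aut}(X)\to\operatorname{Aut}(T,\chi)$. If $T$ is gradable, so is $X$.*

We need shoots which can be recognised from their order alone. Each of their spines will carry a state, which controls the limits of branches passing through it.

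Fix an almost disjoint family $(A_i)_{i\in I}$ of infinite subsets of $\omega$, with $|I|=\mathfrak c$. Put $Z_i=\{2^p\mid p\in A_i\}$. A *state* is a pair $\langle i,n\rangle\in I\times\omega$, consisting of a *program* $i$ and an *age* $n$. It is *wide* if $n\in Z_i$, and *narrow* otherwise.

**Lemma 17.** *If $\langle i,n\rangle\neq\langle j,m\rangle$, there is $k\geq0$ such that $\langle i,n+k\rangle$ is wide and $\langle j,m+k\rangle$ is narrow.*

*Proof.* Otherwise $2^p-n=2^q-m$ has infinitely many solutions with $p\in A_i$ and $q\in A_j$. A non-zero integer is a difference of two powers of $2$ in at most one way, so $n=m$. Then $A_i\cap A_j$ is infinite, so $i=j$. ∎

Each spine is identified with $(0,\infty)$, so that its points have *positions*. A point on a wide spine is *continuing* if its position is irrational. A point on a narrow spine is continuing if its position lies in $\sqrt2+\mathbb Q$. Continuing points are thus always dense. A wide spine has uncountably many in each interval, while a narrow spine has only countably many altogether.

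A *programmed shoot* is grown in $\omega^2$ stages, starting from a single spine at stage $1$. It depends on a set of programs declared *live*, and on the choices allowed in (S2).

- **(S1)** At each point of a spine, attach $\kappa-1$ spines, with *labels* $\beta<\kappa-1$. At each limit point, attach $\kappa$ spines, with labels $\beta<\kappa$.
- **(S2)** Spines attached at a continuing point of a spine in state $\langle i,n\rangle$ get state $\langle i,n+1\rangle$. All other spines, including the first, are *fresh*. They have age $0$, and their programs may be chosen freely.
- **(S3)** A new branch at a limit stage $\delta+\omega$ passes through spines $V_1,V_2,\dots$ of stages $\delta+1,\delta+2,\dots$, leaving $V_k$ at a point $y_k$. Extend it if and only if all but finitely many $y_k$ are continuing, and the program shared by all but finitely many $V_k$ is live.

The result is a gradable shoot in which every point has degree $\kappa$. The next lemma shows that states can be recovered from the order.

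**Lemma 18 (Recognition Lemma).** *Let $f\colon R\to R'$ be a continuous embedding of programmed shoots. Suppose that $f$ maps a non-degenerate interval of a spine $U$ into a spine $U'$, and that the program of $U$ is live in $R$. Then $U$ and $U'$ have the same state, and their program is live in $R'$.*

*Proof.* We choose spines $U_k$ and $U_k'$, and non-empty open intervals $J_k\subseteq U_k$ with $f(J_k)\subseteq U_k'$. Start with $U_0=U$ and $U_0'=U'$.

Given these, pick a continuing point $x_k\in J_k$. If $U_k$ is wide and $U_k'$ is narrow, pick it so that $fx_k$ is not continuing. This is possible because $f$ is injective, $J_k$ has uncountably many continuing points, and $U_k'$ has only countably many.

Let $U_{k+1}$ be any spine attached at $x_k$. A continuous embedding sends different components above $x_k$ into different components above $fx_k$. The component along $U_k$ goes into the component along $U_k'$. Hence some initial interval $J_{k+1}$ of $U_{k+1}$ is mapped into a spine $U_{k+1}'$ attached at $fx_k$. This completes the recursion.

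If $U$ has state $\langle i,n\rangle$, then $U_k$ has state $\langle i,n+k\rangle$. By (S3), the chain $(x_k)$ has an upper bound in $R$. So $(fx_k)$ has an upper bound in $R'$, and the new branch which it determines was extended. Thus there is $k_0$ such that $fx_k$ is continuing for all $k\geq k_0$, and the program of $U_{k_0}'$ is live.

From $k_0$ onwards, both sequences of spines keep their programs, and their ages increase by one at each step. By the choice of $x_k$, it never happens for $k\geq k_0$ that $U_k$ is wide and $U_k'$ is narrow. By Lemma 17, $U_{k_0}$ and $U_{k_0}'$ have the same state.

Finally, suppose that $U_{k+1}$ and $U_{k+1}'$ have the same state. Their age is positive, so $U_{k+1}'$ is not fresh. By (S2), $U_k$ and $U_k'$ then have the same state. Descending from $k_0$ to $0$ proves the lemma. ∎

**Lemma 19.** *There is a family of at least $\kappa^{\aleph_0}$ gradable, uniformly $\kappa$-branching shoots $R_S$ with the following property. If $f$ is an isomorphism from $R_S$ onto $R_{S'}$, or onto a component above a point of $R_{S'}$, then $S=S'$ and $f$ is the identity.*

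*Proof.* Let $\mathbb Q^+$ be the set of positive rationals. The index $S$ ranges over subsets of $\mathbb Q^+\times(\kappa-1)$, of which there are $2^{\kappa+\aleph_0}\geq\kappa^{\aleph_0}$.

Declare all programs live. Identify the symbols $\dagger$ and $\langle r,\varepsilon,e\rangle$, for $r\in\mathbb Q^+\cup\{*\}$ and $\varepsilon,e\in\{0,1\}$, with distinct programs. The *name* of the first spine is $S$. The name of any other spine is $\mathbb Q^+\times\alpha$, where $\alpha$ is its label.

Fresh programs are assigned as follows, where $e$ is the parity of the stage at which the fresh spine is added.

- The first spine gets $\dagger$.
- The spine with label $\beta$ at a rational position $r$ of a spine $U$ gets $\langle r,\varepsilon,e\rangle$. Here $\varepsilon=1$ if and only if $\langle r,\beta\rangle$ belongs to the name of $U$.
- Every other fresh spine gets $\langle *,0,e\rangle$.

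This defines $R_S$. No spine has the same state as a spine attached to it: either their ages differ, or both are fresh and their programs differ.

Let $f$ be as in the statement. It is a continuous embedding with upwards-closed image. Take a spine $U$ of $R_S$. An initial interval of $U$ is mapped into some spine $U'$, which has the same state by Lemma 18. In fact $f(U)\subseteq U'$. Otherwise $f(U)$ would leave $U'$ along a spine attached to $U'$, and Lemma 18 would give that spine the same state again.

It follows that, for $x\in U$, the map $f$ induces a state-preserving bijection from the spines attached at $x$ to those attached at $fx$. These states show whether the position is rational, and if so which rational it is. So $f$ preserves rational positions. Being increasing, it preserves all positions, and $f(U)=U'$. Only the first spine has state $\langle\dagger,0\rangle$, so $f$ maps the first spine to the first spine.

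Next, $f$ preserves labels, by induction on the label $\alpha$ of $U$. Let $\alpha'$ be the label of $U'$. The spines at position $1$ of $U$ with $\varepsilon=1$ are exactly those with labels $\beta<\alpha$. They are mapped onto the spines at position $1$ of $U'$ with $\varepsilon=1$, which are exactly those with labels $\beta<\alpha'$. Their labels are preserved, by the inductive hypothesis, so $\alpha=\alpha'$.

Reading off $\varepsilon$ at each rational position and label on the first spine now gives $S=S'$. Since $f$ preserves positions, labels and suprema, it is the identity, by induction on the stage. ∎

*Proof of Theorem 16.* By Lemma 2, at most $\kappa^{\aleph_0}$ colours occur. So we can assign a different shoot $R_{d,\xi}$ from Lemma 19 to each colour $d$ and each $\xi<\kappa$. At each non-full $x\in T$, attach the shoots $R_{\chi(x),\xi}$ for $\xi<\kappa-\deg(x)$, or for all $\xi<\kappa$ if $\kappa$ is infinite. The result $X$ is uniformly $\kappa$-branching, and is gradable if $T$ is.

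Take $f\in\operatorname{Aut}(X)$ and a non-full $x\in T$. A shoot attached at $x$ is mapped onto a component above $fx$. By Lemma 19, $fx$ cannot lie inside an attached shoot, so $fx\in T$. The non-full points are cofinal in $T$, and $T$ is downwards-closed in $X$. Hence $f(T)\subseteq T$, and the same argument for $f^{-1}$ gives $f(T)=T$.

So $f$ maps the shoots attached at $x$ onto those attached at $fx$. By Lemma 19, it preserves their indices $\langle d,\xi\rangle$ and acts between them by the identity. Thus $f$ is determined by its restriction to $T$, and preserves the colours of non-full points. It also permutes the full points, which share one colour.

Conversely, each element of $\operatorname{Aut}(T,\chi)$ preserves degrees and colours, and so extends to $X$. ∎

## 6 The automorphism groups of uniformly branching trees

We can now show that the restrictions found in Theorem 5 are the only ones.

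**Theorem 20.** *Let $\kappa\geq2$, and let $G$ be a group with no free subgroup of rank $\mathfrak c$. The following are equivalent.*

1. *$G$ is the automorphism group of a branchwise-real tree of degree at most $\kappa$.*
2. *$G$ is the automorphism group of a gradable, uniformly $\kappa$-branching branchwise-real tree.*
3. *$G\in\mathcal W_\kappa$.*

*Proof.* Clearly (2) implies (1), and (1) implies (3) by Theorem 5. For the remaining implication, it suffices to realise each group in $\mathcal W_\kappa$ by an admissible, gradable coloured shoot. We can then add a root and apply Theorem 16.

Full points will always have the colour *blank*. A *new* colour is one other than blank which is not used in the shoots being attached. The trivial group is realised by $(0,1)$ with all colours distinct. It remains to treat the three operations in Definition 3.

*Wreath products with $\operatorname{Sym}(j)$, for finite $j\leq\kappa$.* Give the points of $(0,1)$ distinct new colours, and put a blank point on top. Attach there $j$ copies of a shoot realising $H$. Automorphisms fix $(0,1]$ pointwise, so the group is $H\operatorname{Wr}\operatorname{Sym}(j)$.

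*Wreath products with $A$.* A torsion-free abelian group of size at most $\mathfrak c$ embeds in a $\mathbb Q$-vector space of dimension $\mathfrak c$. So we may take $A$ to be a *proper* subgroup of $\mathbb R$. Start with the line $\mathbb R$. Give each non-zero coset of $A$ its own new colour. Make the points of $A$ blank, and attach a copy of a shoot realising $H$ at each of them.

An automorphism $f$ preserves the line, which is the downward closure of the newly coloured points. It preserves each coset, so $t\mapsto f(t)-t$ is a continuous function from $\mathbb R$ to $A$. Since $A$ contains no interval, this function is constant. Conversely, every translation by an element of $A$ extends to the attached shoots. The group is therefore $H\operatorname{Wr}A$.

*Direct products.* Take the tree $\kappa^{<\omega}$, and replace each node by a copy of $(0,1]$ with the node on top. Add a limit point above each infinite path. This is a gradable shoot of degree $\kappa$ with $\kappa^{\aleph_0}$ limit points. Make the nodes and limit points blank, and give all other points distinct new colours. Attach shoots realising the given factors at different limit points. Automorphisms fix the newly coloured points, and hence their suprema. So the group is the direct product.

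Each construction preserves admissibility and gradability. ∎

**Corollary 21.** *Let $\kappa\geq2$.*

1. *A group of size less than $\mathfrak c$ is the automorphism group of a uniformly $\kappa$-branching branchwise-real tree if and only if it can be obtained from torsion-free abelian groups of size less than $\mathfrak c$ by finitely many applications of $\langle H,H'\rangle\mapsto H\times H'$ and $H\mapsto H\operatorname{Wr}\operatorname{Sym}(j)$, for finite $j\leq\kappa$.*
2. *An abelian group is the automorphism group of such a tree if and only if it is a direct product of at most $\kappa^{\aleph_0}$ groups, each isomorphic to $\mathbb Z/2$ or to a subgroup of $\mathbb R$.*

*Proof.* In both cases Theorem 20 applies, and the groups described belong to $\mathcal W_\kappa$. For the converses, use induction on $n$ in Definition 3. In (1), an infinite product of non-trivial groups has size at least $\mathfrak c$. So does $H\operatorname{Wr}A$, when $H$ and $A$ are both non-trivial. In (2), a wreath product of two non-trivial groups is non-abelian. ∎

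By Theorem 5, the description in (1), with no bound on the finite number $j$, covers all automorphism groups of forest orders which have size less than $\mathfrak c$. In particular, every countable automorphism group of a forest order is virtually abelian.

Let us turn to arbitrary groups. A subgroup of $\operatorname{Aut}(T)$ is *orbit-closed* if it contains every automorphism which preserves each of its orbits. Equivalently, it has the form $\operatorname{Aut}(T,\chi)$.

The universal tree $U_\kappa$ consists of the functions $[0,a)\to\kappa$, for real $a\geq0$, which are locally constant to the right, ordered by extension. It is gradable and uniformly $\kappa$-branching. For infinite $\kappa$, a complete $\mathbb R$-tree in which every point has valence $\kappa$ is homogeneous and unique up to isometry [MNO92, DP01].

Consequently, for infinite $\kappa$, a uniformly $\kappa$-branching tree is isomorphic to $U_\kappa$ if it has a continuous grading $\ell$ mapping every branch onto $[0,\infty)$. Indeed, the metric $\ell x+\ell y-2\ell(x\wedge y)$ makes it such an $\mathbb R$-tree, as it does $U_\kappa$. The metric is complete because a Cauchy sequence $(x_n)$ converges to $\sup_n\inf_{k\geq n}x_k$.

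**Theorem 22.** *Let $\kappa$ be infinite. For any group $G$, the following are equivalent.*

1. *$G$ is the automorphism group of a uniformly $\kappa$-branching branchwise-real tree.*
2. *$G$ is the automorphism group of a branchwise-real tree of degree at most $\kappa$.*
3. *$G$ is isomorphic to an orbit-closed group of automorphisms of a branchwise-real tree of degree at most $\kappa$.*

*Moreover, $G$ is the automorphism group of a gradable, uniformly $\kappa$-branching branchwise-real tree if and only if it is isomorphic to an orbit-closed subgroup of $\operatorname{Aut}(U_\kappa)$.*

*Proof.* The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are immediate. Theorem 16 gives (3)$\Rightarrow$(1), and also the 'if' direction of the last sentence.

For the other direction, let $G=\operatorname{Aut}(T)$ with $T$ gradable and of degree at most $\kappa$. Choose a continuous grading of $T$ with values in $[0,1)$ which is zero at the root. Add a top point to each branch which has none, and extend the grading by taking suprema. Every automorphism of $T$ extends uniquely to the resulting tree $\overline T$.

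Let $C$ be a component above the root of $U_\kappa$. Attach $\kappa$ copies of $C$ at each point of $\overline T$. The resulting tree $Y$ is uniformly $\kappa$-branching. Each of its branches leaves $\overline T$ through a copy of $C$, so the grading extends to one mapping every branch onto $[0,\infty)$. Hence $Y\cong U_\kappa$.

Give $T$ one colour and $\overline T\setminus T$ a second. Give the point $u$ in the $\xi$th copy of $C$, at any point of $\overline T$, the further colour $\langle\xi,u\rangle$. Every automorphism of $T$ has exactly one colour-preserving extension to $Y$, and every colour-preserving automorphism of $Y$ arises in this way. ∎

Colouring by distance from the base point shows that Theorems 5 and 22 also apply to point stabilisers in the isometry groups of $\mathbb R$-trees.

## 7 Embeddings and ranks

Adam-Day [Ada22b, Section 6] asked what the class of uniformly $\kappa$-branching trees looks like under embeddability. The Recognition Lemma shows that it is very far from well-quasi-ordered under continuous embeddings.

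**Theorem 23.** *Let $\kappa\geq2$. There are gradable, uniformly $\kappa$-branching branchwise-real trees $X_E$, for $E\subseteq\mathfrak c$, such that $X_E$ embeds continuously in $X_{E'}$ if and only if $E\subseteq E'$.*

*Proof.* Identify $\mathfrak c$ with $I$. A fresh spine is narrow, so it has $\mathfrak c$ non-continuing points. Fix a rule for fresh programs which uses every program on some spine attached to the first spine, and one fixed program at all other stages. Let $Y_E$ be the resulting programmed shoot when $E$ is the set of live programs. Form $X_E$ by attaching $\kappa$ copies of $Y_E$ to a root.

If $E\subseteq E'$, then $Y_E$ is a downwards-closed subset of $Y_{E'}$, which gives the embedding. Conversely, a continuous embedding $X_E\to X_{E'}$ restricts to a continuous embedding $Y_E\to Y_{E'}$. For $i\in E$, take a spine of $Y_E$ with program $i$. Some interval of it is mapped into a spine, so $i\in E'$ by Lemma 18. ∎

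In particular, every partial order of size at most $\mathfrak c$ is represented, and there are $2^{\mathfrak c}$ pairwise incomparable trees. For $\kappa\leq\mathfrak c$ this is the largest possible number, by Lemma 2.

A *rank function* $\rho\colon X\to\omega_1$ records the stage at which each point appears, in some way of growing $X$. Adam-Day also asked which ordinals occur as the least supremum of a rank function on a uniformly $\kappa$-branching tree. I use the following facts from [Ada22b, Section 3].

Each component above a point $x$ has an initial interval of constant successor rank, called the rank of the component. If $\rho(x)$ is zero or a limit, all these components have rank $\rho(x)+1$. Otherwise one has rank $\rho(x)$, and the rest have rank $\rho(x)+1$. Finally, every rank function on $U_\kappa$ has supremum $\omega_1$.

The argument below is similar to one used by Azuelos [Azu25] to distinguish homogeneous $\mathbb R$-trees up to isometry.

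**Theorem 24.** *Let $\kappa\geq2$. The least suprema of rank functions on uniformly $\kappa$-branching branchwise-real trees are exactly the limit ordinals $\delta$ with $\omega\leq\delta\leq\omega_1$.*

*Proof.* Every point has a component of greater rank above it, so the supremum is a non-zero limit ordinal. The tree $U_\kappa$ realises $\omega_1$.

For a countable limit $\delta$, grow a uniformly $\kappa$-branching tree through the stages below $\delta$, extending every new branch. Let $\rho$ be the resulting rank function, and let $\rho'$ be any other. We construct an increasing sequence $(x_\xi)_{\xi<\delta}$ with $\rho(x_\xi)=\xi\leq\rho'(x_\xi)$. For successor $\xi$, we also require $x_\xi$ to be interior to an interval on which both functions are constant.

Let $x_0$ be the root. At a limit $\xi$, the earlier points determine a new branch; let $x_\xi$ be its limit point.

Given $x_\xi$, choose a component above it. If $\xi$ is a successor, avoid the component into which the interval of constancy continues. The chosen component has $\rho$-rank $\xi+1$ and $\rho'$-rank at least $\xi+1$. Take $x_{\xi+1}$ in the interior of an initial interval on which both functions are constant.

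Thus $\rho'$ has supremum at least $\delta$. ∎

## 8 Open questions

Theorem 20 holds for every $\kappa\geq2$, but Theorem 22 needs $\kappa$ to be infinite. For finite $\kappa$, Theorem 16 realises all orbit-closed groups on trees of degree less than $\kappa$. At a point which already has degree $\kappa$, however, there is no room to record a colour.

**Question 25.** For finite $\kappa$, is every orbit-closed subgroup of $\operatorname{Aut}(U_\kappa)$ isomorphic to the automorphism group of a uniformly $\kappa$-branching branchwise-real tree?

Gradability makes no difference among the groups in $\mathcal W$. I do not know whether it makes a difference in general.

**Question 26.** Is there a branchwise-real tree whose automorphism group is not isomorphic to that of any gradable one?

Finally, the Recognition Lemma uses continuity in an essential way, and there are only $\mathfrak c$ programs.

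**Question 27.** Does Theorem 23 hold for arbitrary order-embeddings? Can $\mathfrak c$ be replaced there by $\kappa^{\aleph_0}$?
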